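\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Partitions with distinct parts inside Ferrers shapes]{A short proof of the Stanley--Zanello theorems on partitions with distinct parts inside Ferrers shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} Primary: 05A17; Secondary: 05A19.\\\indent
{\em Key words and phrases.} Partition with distinct parts; shifted Ferrers diagram; unimodality; bijective proof.}

\begin{document}

\begin{abstract}
Let $F_\lambda$ enumerate by size the partitions with distinct parts that fit inside $\lambda$. Stanley and Zanello proved that, for $\lambda=\langle n,n-t,n-2t,n-3t\rangle$, the polynomial $F_\lambda$ is always unimodal if $t=1$, and is nonunimodal for all large $n$ if $t\ge 2$. We derive both theorems from one linear bijection, with no generating function identities and no computer verification. The argument shows that $n\ge 3t(t-1)+5$ is large enough.

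We also give a direct proof of their result that $F_\lambda$ is unimodal whenever $\lambda$ has at most three parts.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Sylvester \cite{Sy}, proved combinatorially by O'Hara \cite{Oh}, the numbers of partitions of $0,1,2,\dots$ that fit inside a given rectangle form a \emph{unimodal} sequence: it weakly increases up to some point and weakly decreases afterwards. Stanton \cite{Sta} asked what happens for other Ferrers shapes. He found that unimodality survives for shapes with at most three rows, but can fail with four. This note concerns the analogous problem for distinct parts, which was introduced by Stanley and Zanello \cite{SZ}.

From now on, all partitions have distinct parts. We write them as $\mu=\langle\mu_1,\mu_2,\dots\rangle$, with the parts in decreasing order and followed by zeros when convenient. We say that $\mu$ lies \emph{inside} $\lambda$ if $\mu_i\le\lambda_i$ for all $i$. Let $c_k$ be the number of partitions of $k$ inside $\lambda$, and let $F_\lambda(q)=\sum_k c_kq^k$ be the rank-generating function. For example,
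$$F_{\langle 4,3\rangle}(q)=1+q+q^2+2q^3+2q^4+2q^5+q^6+q^7.$$

The two main results of \cite{SZ} concern $\lambda=\langle n,n-t,n-2t,n-3t\rangle$. They state that $F_\lambda$ is unimodal if $t=1$ and $n\ge4$, and nonunimodal if $t\ge2$ and $n$ is large with respect to $t$. The original proofs start from a two-variable generating function, taken from \cite{SZ2}, for the differences of consecutive coefficients of the Gaussian polynomials $\binom{a+4}{4}_q$. They go on to use a classification of the vanishing differences, a separate check for $n\le7$, and an induction on $t$.

Later, Alpoge \cite{Al} proved the unimodality of $F_{\langle n,n-1,\dots,n-b+1\rangle}$ for $n$ large with respect to $b$, relying on \cite{SZ} when $b\le 4$. Zbarsky \cite{Zb} showed that a positive proportion of the shapes with four parts are nonunimodal; in his examples $\lambda_1-\lambda_2$ grows linearly with $\lambda_1$. More recently, Krattenthaler, Kronholm and Marsh \cite{KKM} expressed the above differences in terms of partitions into at most three parts, as a consequence of a general theorem on generating functions.

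In the next section we prove both main results by direct counting. We begin with a cancellation in the first row, due to Stanton, which writes $c_k-c_{k-1}$ as the difference of the sizes of two sets. Both sets are then parametrized by triples of integers, one in the obvious way and the other by a linear map. For $t=1$, it only remains to observe that the number of triples grows with their sum. For $t\ge2$, the same map keeps track of the second row, and so handles every $t$ at once. From \cite{SZ} we retain the idea of treating partitions with at most two parts separately, the location of the failure of unimodality, and the observation that the third and fourth rows of $\lambda$ do not affect it.

In the last section, the same cancellation gives the theorem of \cite{SZ} on shapes with at most three parts, which was originally deduced from Stanton's theorem on three rows. None of our proofs depends on an outside result.

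\section{Partitions of length four}

Let $\lambda$ be a shape with largest part $n$. Call a partition $\mu$ \emph{tight} if $\mu_1=\mu_2+1$, and \emph{full} if $\mu_1=n$. Among the partitions inside $\lambda$, let $A_k$ count the tight partitions of $k$, and let $B_k$ count the full partitions of $k-1$. The following is the version for distinct parts of \cite[Lemma 1]{Sta}; it also appears in \cite{Zb}.

\begin{lemma}\label{row}
For $k\ge2$, we have $c_k-c_{k-1}=A_k-B_k$. The same identity holds if we count only the partitions with a prescribed number of parts.
\end{lemma}

\begin{proof}
Inside $\lambda$, adding a cell to the first row is a bijection from the partitions of $k-1$ that are not full to the partitions of $k$ that are not tight. It preserves the number of parts.
\end{proof}

In the rest of this section, partitions have at most four parts. We call them \emph{long} if they have three or four parts, that is, if $\mu_1>\mu_2>\mu_3>\mu_4\ge0$, and \emph{short} otherwise. A \emph{triple of $m$} is a sequence of integers $x>y>z\ge0$ with sum $m$. Let $T(m)$ be the number of triples of $m$. Thus $T(m)=0$ for $m\le2$, and $T(3)=T(4)=1$.

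\begin{lemma}\label{tri}
\begin{enumerate}
\item[(a)] The function $T$ is nondecreasing, and $T(m)-T(m-1)\ge(m-4)/6$. In particular, $T(m)>T(m-2)$ for all $m\ge3$.
\item[(b)] Write $k=2m+3\epsilon$, where $\epsilon\in\{0,1\}$. Then
$$\phi(x,y,z)=\langle x+z+\epsilon+1,\ x+z+\epsilon,\ y+z+\epsilon,\ y-z-1\rangle$$
is a bijection from the triples of $m$ to the long tight partitions of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Adding $1$ to $x$ injects the triples of $m-1$ into those of $m$. The triples that are missed are $(y+1,y,m-2y-1)$ for $m/3\le y\le(m-1)/2$, and there are at least $\frac{m-2}{2}-\frac{m+2}{3}+1=\frac{m-4}{6}$ of them. The last assertion follows for $m\ge5$, and is clear for $m=3,4$.

(b) A long tight partition $\mu$ amounts to an arbitrary choice of three positive integers $\mu_2-\mu_3$, $\mu_4+1$ and $\mu_3-\mu_4$. The formula for $\phi$ sets them equal to $x-y$, $y-z$ and $2z+\epsilon+1$, respectively. Every positive integer is uniquely of the form $2z+\epsilon+1$ with $z\ge0$ and $\epsilon\in\{0,1\}$. Hence each long tight partition comes from exactly one triple and one $\epsilon$, and its size is $2(x+y+z)+3\epsilon$.
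\end{proof}

\begin{remark}
Part (b) is a bijective form of the identity
$$\frac{1}{(1-q^2)(1-q^3)(1-q^4)}=\frac{1+q^3}{(1-q^2)(1-q^4)(1-q^6)},$$
whose left side is familiar from the enumeration of triangles with integer sides (see \cite{An,JWW}). Equation (\ref{g}) below is equivalent to the difference formulas of \cite[Section 4.4]{KKM}. For $t\ge2$ we will use the map $\phi$ itself, and not only the count that it provides.
\end{remark}

We can now prove the two main theorems, which are Theorems 2.4 and 2.5 of \cite{SZ}.

\begin{theorem}\label{uni}
If $n\ge4$ and $\lambda=\langle n,n-1,n-2,n-3\rangle$, then $F_\lambda$ is unimodal.
\end{theorem}

\begin{proof}
Here $\mu$ lies inside $\lambda$ if and only if $\mu_1\le n$. Let $g_k$ be the number of long partitions of $k$ inside $\lambda$. Take $2\le k\le 2n$, and write $k=2m+3\epsilon$ as in Lemma \ref{tri}. Every tight partition of $k$ lies inside $\lambda$, because $2\mu_1-1\le k$. The long full partitions of $k-1$ are the $\langle n,x,y,z\rangle$ where $(x,y,z)$ is any triple of $k-n-1$, since $x<n$ is automatic. Therefore Lemmas \ref{row} and \ref{tri} give
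\begin{equation}\label{g}
g_k-g_{k-1}=T(m)-T(k-n-1).
\end{equation}
The integer $m-(k-n-1)=(2n+2-k-3\epsilon)/2$ is nonnegative. Hence $0=g_0=g_1\le g_2\le\dots\le g_{2n}$.

The long partitions inside $\lambda$ are the four-element subsets of $\{0,1,\dots,n\}$, so the reflection $i\mapsto n-i$ shows that $g_k=g_{4n-k}$. The short ones have size at most $2n-1$, so $c_k=g_k$ for $k\ge2n$. It follows that $c_{2n}\ge c_{2n+1}\ge\cdots$.

Since $c_0=c_1$, it remains to show that $c_k\ge c_{k-1}$ for $2\le k\le2n-1$. The short partitions contribute $1$ to $A_k$ when $k$ is odd. They contribute at most $1$ to $B_k$, and nothing when $k\le n$. Thus $c_k-c_{k-1}\ge g_k-g_{k-1}\ge0$, except possibly when $k=2m$ and $n<k\le2n-2$. In that case $m\ge3$ and $k-n-1\le m-2$, so (\ref{g}) and Lemma \ref{tri}(a) give
$$c_k-c_{k-1}\ge T(m)-T(m-2)-1\ge0.$$
Hence $F_\lambda$ is unimodal, with a peak in degree $2n-1$ or $2n$.
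\end{proof}

\begin{theorem}\label{non}
Let $t\ge2$, $n\ge3t(t-1)+5$, and $\lambda=\langle n,n-t,n-2t,n-3t\rangle$. Then
$$c_{2n-2}>c_{2n-1}<c_{2n}.$$
In particular, $F_\lambda$ is nonunimodal.
\end{theorem}

\begin{proof}
The hypothesis implies $n\ge6t-3$. Hence any partition $\mu$ of size at most $2n$ satisfies
\begin{equation}\label{low}
\mu_3\le \tfrac{2n-3}{3}\le\lambda_3\qquad\text{and}\qquad\mu_4\le\tfrac{2n-6}{4}\le\lambda_4.
\end{equation}
If such a $\mu$ is tight or full, it therefore lies inside $\lambda$ if and only if $\mu_2\le n-t$. Also, the short partitions inside $\lambda$ have size at most $2n-2$.

A tight partition of $2n-1$ inside $\lambda$ is thus $\phi(x,y,z)$ for a unique triple of $n-2$, and its second part is $x+z+1\le n-t$. Send it to $\langle n,x,y,z\rangle$, which is a full partition of $2n-2$ inside $\lambda$. This map is injective. Since $x<n-t$, it misses $\langle n,n-t,t-2\rangle$. Hence $A_{2n-1}<B_{2n-1}$, and $c_{2n-1}<c_{2n-2}$ by Lemma \ref{row}.

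Next, each triple of $n$ gives a tight partition $\phi(x,y,z)$ of $2n$, with second part $n-y$. This lies inside $\lambda$ unless $0\le z<y<t$, so $A_{2n}\ge T(n)-\binom t2$. On the other hand, deleting the first row shows that $B_{2n}\le T(n-1)$. By Lemmas \ref{row} and \ref{tri}(a),
\[
c_{2n}-c_{2n-1}\ge T(n)-T(n-1)-\binom t2\ge\frac{n-4}{6}-\binom t2>0.\qedhere
\]
\end{proof}

\begin{remark}
The last count can be made exact for all $t\ge2$ and $n\ge6t-3$. The bound on $A_{2n}$ is then an equality. The triples of $n-1$ that do not contribute to $B_{2n}$ are those with $y+z\le t-2$, and there are $\lfloor(t-1)^2/4\rfloor$ of them. Consequently,
$$c_{2n}-c_{2n-1}=T(n)-T(n-1)-\lfloor t^2/4\rfloor.$$
The proof that $c_{2n-2}>c_{2n-1}$ needed only $n\ge 6t-3$. So the conclusion of Theorem \ref{non} holds for all $n\ge6\lfloor t^2/4\rfloor+5$. For $n=6\lfloor t^2/4\rfloor+4$ we have $T(n)-T(n-1)=(n-4)/6$, and thus $c_{2n}=c_{2n-1}$.

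Notice also that $\lambda_3$ and $\lambda_4$ enter the proof only through (\ref{low}). The theorem is therefore valid for every shape $\langle n,n-t,\lambda_3,\lambda_4\rangle$ with $\lambda_3\ge(2n-3)/3$ and $\lambda_4\ge(n-3)/2$. This is an explicit instance of the perturbations mentioned in \cite[Remark 2.6]{SZ}.
\end{remark}

\section{Other shapes}

We finish with the remaining unimodality theorem of \cite{SZ}. Its proof uses only Lemma \ref{row}.

\begin{theorem}
If $\lambda$ has at most three parts, then $F_\lambda$ is unimodal.
\end{theorem}

\begin{proof}
Write $\lambda=\langle n,r,s\rangle$, where $n\ge1$ and $r,s$ may be zero. Suppose that $F_\lambda$ is nonunimodal. Since $c_0=c_1$, Lemma \ref{row} yields $2\le k<\ell$ such that $A_k<B_k$ and $A_\ell>B_\ell$. Set $i=k-n-1$ and $j=\ell-n-1$. As $B_k>0$, we have $0\le i<j$. A tight partition of $\ell$ inside $\lambda$ has the form $\mu=\langle u+1,u,v\rangle$, with $v<u<n$ and $2u+v=n+j$. It is determined by either one of $u$ and $v$.

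If $j\ge r$, send $\mu$ to $\langle n,u,j-u\rangle$, noting that $0\le j-u=u+v-n<v$. If $j>2s$, send it instead to $\langle n,j-v,v\rangle$, noting that $v<j-v=2u-n<u$. In either case we obtain an injection into the full partitions of $\ell-1$ inside $\lambda$, contrary to $A_\ell>B_\ell$. Hence $j<r$ and $j\le2s$. But then $\langle n,j-w,w\rangle$ lies inside $\lambda$ for all $0\le w<j/2$, and so $A_\ell>B_\ell\ge\lceil j/2\rceil$.

Now remove $j-i$ cells from the third row of $\mu$. This injectively produces a tight partition of $k$, unless $v<j-i$. All values of $v$ have the same parity, so there are at most $\lceil(j-i)/2\rceil$ exceptions. Therefore
$$A_k\ge\lceil j/2\rceil+1-\lceil(j-i)/2\rceil\ge\lfloor i/2\rfloor+1\ge B_k,$$
where the last step holds because a full partition of $n+i$ is determined by its third part, which is at most $i/2$. This contradicts $A_k<B_k$.
\end{proof}

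\end{document}
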